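# Byzantine-resilient averaging and learning over time-varying networks with optimal breakdown point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study vector averaging on time-varying networks where each honest agent gives total weight at most $b$ to unidentified malicious neighbors. No protocol succeeds on all networks whose honest part has algebraic connectivity $\mu\le 2b$, while the best implementable rule known to us requires $\mu>4b$. We close this gap with a memoryless gossip algorithm that converges linearly whenever $\mu>2b$, in any dimension. The analysis tracks the consensus and disagreement components of the state, and shows that the adversary can displace the former only as far as the latter shrinks. This gives bounds on the bias of the average, and on the error of decentralized gradient descent, that do not depend on the condition number of the Laplacian. Finally, for a server with $n$ inputs of which $f$ are corrupted, the same rule attains the optimal robustness coefficient $f/(n-2f)$.

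## I. Introduction

Gossip averaging is the basic communication step of decentralized estimation, optimization and learning. It is also fragile: one *Byzantine* agent, free to send arbitrary messages, can steer linear gossip to any value. Resilient schemes therefore combine the received messages nonlinearly. Their main figure of merit is the *breakdown point*, namely how much corruption they tolerate for a given connectivity.

*Literature review:* For scalar states, trimming achieves consensus under combinatorial conditions on the graph [3]. For vectors, keeping the limit in the convex hull of the honest inputs requires a redundancy that grows with the dimension [4]. The learning literature asks instead for a dimension-free error, measured against the spread of the honest inputs [5], and obtains it by clipping [6] or by discarding distant messages [7], [8].

The closest work is that of Gaucher, Dieuleveut and Hendrikx [2]. They introduce robust summation rules, graded by a constant $\rho$, and prove that gossip with such a rule works if $\mu>2\rho b$. They also prove that no algorithm works for $\mu\le2b$. Their best implementable rule has $\rho=2$. An early preprint of [2] announced an optimal clipping rule, but the published version reaches $\rho=1$ only with an oracle that knows which neighbors are honest. To our knowledge, the range $2b<\mu\le4b$ has remained open. Moreover, the bias and learning errors in [2] grow with the ratio between the largest and the second smallest Laplacian eigenvalue.

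A similar gap exists with a central server. There, the robustness coefficient of any aggregation rule is at least $f/(n-2f)$ [9], and the rules we know of match this only up to constant factors.

Our analysis builds on an idea that Bianchi and Grammatico [1] used for Nash equilibrium seeking without adversaries. They mix before taking a gradient step, split the state orthogonally into consensus and disagreement components, and bound the two norms jointly over a single iteration. Since these norms do not involve the graph, the network can change at every step.

*Contribution:* We carry this argument over to adversarial communication.

- We give an explicit summation rule with $\rho=1$ and no oracle. The resulting gossip converges linearly for every $\mu>2b$, which settles the breakdown point. Its squared bias is at most $2b/(\mu-2b)$ times the initial variance (§III).
- With one such gossip step per gradient, we obtain an error floor for nonconvex decentralized learning that is independent of the largest Laplacian eigenvalue (§IV).
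- We show that $f/(n-2f)$ is exactly the optimal coefficient for server-based aggregation, and we approach it at a geometric rate (§V).

*Basic notation:* Norms are Euclidean, and $\lambda_2(\cdot)$, $\lambda_{\max}(\cdot)$ are the second smallest and largest eigenvalues. For $\boldsymbol x=\mathrm{col}(x_1,\dots,x_N)$ with $x_i\in\mathbb R^d$, we write
$$\bar x=\tfrac1N\textstyle\sum_ix_i,\qquad \boldsymbol x_\parallel=\mathbf 1_N\otimes\bar x,\qquad \boldsymbol x_\perp=\boldsymbol x-\boldsymbol x_\parallel,\qquad \mathrm{var}(\boldsymbol x)=\tfrac1N\|\boldsymbol x_\perp\|^2 .$$
The maps $\boldsymbol x\mapsto\boldsymbol x_\parallel$ and $\boldsymbol x\mapsto\boldsymbol x_\perp$ are complementary orthogonal projections.

## II. Mathematical setup

The network consists of honest agents $\mathcal I=\{1,\dots,N\}$, $N\ge2$, and a finite set $\mathcal B$ of Byzantine agents. Honest agents do not know this partition. At time $k$, agent $i\in\mathcal I$ has state $x_i^k\in\mathbb R^d$ and assigns a weight $w_{ij}^k\ge0$ to each other agent $j$. From each neighbor $j\in\mathcal N_i^k:=\{j\neq i\mid w^k_{ij}>0\}$, it receives a vector $x^k_{j\to i}$.

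If $j$ is honest, then $x^k_{j\to i}=x_j^k$. Byzantine agents may collude, observe all states, and send different vectors to different recipients. A missing message is replaced by the recipient's own state. We denote by $L_k$ the Laplacian of the subgraph induced by $\mathcal I$.

**Standing Assumption 1.** The weights between honest agents are symmetric. There are $\mu,b,\eta>0$ such that, for all $k$ and all $i\in\mathcal I$,
$$\lambda_2(L_k)\ge\mu,\qquad \textstyle\sum_{j\in\mathcal B}w^k_{ij}\le b,\qquad \eta\,\lambda_{\max}(L_k)\le1. \qquad\square$$

The last inequality only limits the gossip step $\eta$. It holds if $1/\eta$ is at least twice the largest weighted degree. Within these constraints, the adversary may also choose the graphs.

**Definition 1.** A protocol is *$C$-resilient* if, for all inputs, all attacks and all networks satisfying Standing Assumption 1, the honest states converge to a common point $x^\infty$ with $\|x^\infty-\bar x^0\|^2\le C\,\mathrm{var}(\boldsymbol x^0)$. $\square$

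The following limits are known in substance: part (i) from [2] and the classical argument of [10], and part (ii) from [9]. They apply to deterministic protocols with arbitrary memory, arbitrary unsigned messages, and full knowledge of the graph. Appendix A contains a proof for completeness.

**Proposition 1.** (i) If $\mu\le2b$, no protocol is $C$-resilient for any finite $C$. (ii) If $\mu/b>2$ is rational, every $C$-resilient protocol has $C\ge b/(\mu-b)$. $\square$

We work under the complement of the condition in (i).

**Assumption 1.** $\mu>2b$. $\square$

Under Assumption 1, we define
$$\delta:=\frac{2b}{\mu}\in(0,1),\qquad \sigma:=1-\eta\mu\,(1-\sqrt\delta)\in(0,1),\qquad \nu:=\sqrt{\frac{\delta}{1-\delta}}=\sqrt{\frac{2b}{\mu-2b}}. \tag{1}$$

## III. Distributed resilient averaging

Consider finitely many vectors $z_j\in\mathbb R^d$ with weights $w_j>0$. If the nonzero vectors have total weight at most $b$, we set $\mathsf S_b((w_j,z_j)_j):=0$. Otherwise, we set
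$$\mathsf S_b\big((w_j,z_j)_j\big):=\sum_jw_j\,\frac{\tau}{\tau+\|z_j\|^2}\,z_j,\quad\text{where }\tau>0\text{ solves}\quad\sum_jw_j\,\frac{\|z_j\|^2}{\tau+\|z_j\|^2}=b. \tag{2}$$
As $\tau$ ranges over $(0,\infty)$, the last sum decreases strictly from the total weight of the nonzero vectors to $0$. Hence $\tau$ exists and is unique. In words, the rule removes exactly $b$ units of weight, mostly from the longest vectors.

**Lemma 1.** For every index set $\mathcal H$ with $\sum_{j\notin\mathcal H}w_j\le b$,
$$\Big\|\mathsf S_b\big((w_j,z_j)_j\big)-\sum_{j\in\mathcal H}w_jz_j\Big\|^2\le b\sum_{j\in\mathcal H}w_j\|z_j\|^2. \tag{3}$$
No rule satisfies (3) for all data with $\rho b$, $\rho<1$, in place of the factor $b$. $\square$

*Proof.* Indices with $z_j=0$ contribute to neither side of (3), so we delete them. If the remaining weight is at most $b$, then $\mathsf S_b=0$ and (3) is the Cauchy–Schwarz inequality.

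Otherwise, let $q_j:=\|z_j\|^2/(\tau+\|z_j\|^2)\in(0,1)$, so that $\sum_jw_jq_j=b$. Let $\xi_j:=0$ for $j\in\mathcal H$ and $\xi_j:=1$ for $j\notin\mathcal H$. The vector on the left of (3) is $e=\sum_jw_j(\xi_j-q_j)z_j$. By Cauchy–Schwarz,
$$\|e\|^2\le\Big(\sum_jw_jq_j\Big)\sum_jw_j(\xi_j-q_j)^2\frac{\|z_j\|^2}{q_j}=b\sum_jw_j(\xi_j-q_j)^2(\tau+\|z_j\|^2).$$
For both values of $\xi_j$, we have the identity
$$(\xi_j-q_j)^2(\tau+\|z_j\|^2)=\tau(\xi_j-q_j)+(1-\xi_j)\|z_j\|^2. \tag{4}$$
Indeed, for $\xi_j=1$ both sides equal $\tau(1-q_j)$, and for $\xi_j=0$ both equal $q_j\|z_j\|^2$. Since $\sum_jw_j(\xi_j-q_j)\le b-b=0$, summing (4) with weights $w_j$ proves (3).

For the last claim, take $w_1=w_2=b$, $z_1=0$ and $z_2\ne0$. The choice $\mathcal H=\{1\}$ forces the output to be $0$. For $\mathcal H=\{2\}$, this output gives equality in (3). $\blacksquare$

Algorithm 1 inserts this rule into the robust gossip template of [2].

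> **Algorithm 1: Resilient averaging**
>
> **Initialization:** each $i\in\mathcal I$ sets $x_i^0$ to its input.
>
> **At each time $k$:** each $i\in\mathcal I$ sends $x_i^k$ to its neighbors and computes
> $$x_i^{k+1}=x_i^k+\eta\,\mathsf S_b\big((w^k_{ij},\,x^k_{j\to i}-x_i^k)_{j\in\mathcal N_i^k}\big).$$

**Theorem 1.** Let Assumption 1 hold. For any inputs and any attack, the iterates of Algorithm 1 satisfy, for all $k$,
$$\|\boldsymbol x^{k+1}-\boldsymbol x^k_\parallel\|\le\sigma\|\boldsymbol x^k_\perp\|, \tag{5}$$
$$\|\boldsymbol x_\parallel^{k+1}-\boldsymbol x^k_\parallel\|+\nu\|\boldsymbol x_\perp^{k+1}\|\le\nu\|\boldsymbol x^k_\perp\|. \tag{6}$$
Consequently, the honest states converge to a common point $x^\infty$, and
$$\frac1N\sum_{i\in\mathcal I}\|x_i^k-x^\infty\|^2\le\frac{\sigma^{2k}}{1-\delta}\,\mathrm{var}(\boldsymbol x^0),\qquad\|x^\infty-\bar x^0\|^2\le\frac{2b}{\mu-2b}\,\mathrm{var}(\boldsymbol x^0). \qquad\square$$

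The proof is in Appendix B. Together with Proposition 1, it shows that **resilient averaging is possible if and only if $\mu>2b$**. This statement concerns the class of networks with given parameters, and a particular graph may tolerate more. Inequality (5) also gives, in one round, the property called $r$-robustness in [2], with $r=\sigma^2<1$.

**Remark 1.** On a complete graph with $n$ agents, unit weights and $f$ Byzantine agents, we have $\mu=n-f$ and $b=f$. Assumption 1 becomes the classical optimal condition $n>3f$, whereas $\mu>4b$ reads $n>5f$. $\square$

**Remark 2.** Agents need to know $b$ and $\eta$, but not $\mu$ or $N$. Evaluating (2) takes two passes over the messages and a scalar root search. The root need not be exact. Any smaller $\tau>0$ solves (2) for some $b'>b$, so (3) holds with $b'$. Thus Theorem 1 holds with $b$ replaced by any common upper bound on these $b'$ that is below $\mu/2$. $\square$

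### A. Technical discussion

In [1], mixing leaves $\boldsymbol x_\parallel$ fixed and contracts $\boldsymbol x_\perp$. Under attack, the contraction survives in the form (5), but the mean moves. Inequality (6) replaces the invariance of the mean: each displacement of $\boldsymbol x_\parallel$ is charged to the decrease of $\|\boldsymbol x_\perp\|$ in the same round. These charges telescope, however slow the mixing is.

In contrast, [2] bounds each displacement separately and sums a geometric series. The resulting squared bias is of order $\frac{\lambda_{\max}}{\mu}\frac{\rho\delta}{(1-\rho\delta)^2}$ times the variance. Our factor $\frac{\delta}{1-\delta}$ does not contain $\lambda_{\max}$. For $\mu\ge3b$, it is within a factor $4$ of the lower bound in Proposition 1(ii).

The weights in (2) are those of Cauchy and Student M-estimators with an estimated scale [11], [12]. What we add is the calibration of the scale to the budget $b$, together with the deterministic bound (3) that follows from (4).

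## IV. Distributed resilient learning

Now each honest agent has a cost $J_i:\mathbb R^d\to\mathbb R$, and the goal is to minimize $J:=\frac1N\sum_{i\in\mathcal I}J_i$. We use the heterogeneity model of [13]. Convexity is not required.

**Assumption 2.** Each $J_i$ has an $\ell$-Lipschitz gradient, and $J^*:=\inf J>-\infty$. There are $G,B\ge0$ such that, for all $x\in\mathbb R^d$,
$$\tfrac1N\textstyle\sum_{i\in\mathcal I}\|\nabla J_i(x)-\nabla J(x)\|^2\le G^2+B^2\|\nabla J(x)\|^2. \qquad\square$$

Following the order of operations in [1], each agent evaluates its gradient after mixing.

> **Algorithm 2: Resilient gradient descent**
>
> **Initialization:** each $i\in\mathcal I$ chooses $x_i^0\in\mathbb R^d$.
>
> **At each time $k$:** each $i\in\mathcal I$ sends $x_i^k$ to its neighbors and computes
> $$\hat x_i^k=x_i^k+\eta\,\mathsf S_b\big((w^k_{ij},\,x^k_{j\to i}-x_i^k)_{j\in\mathcal N_i^k}\big),\qquad x_i^{k+1}=\hat x_i^k-\alpha\nabla J_i(\hat x_i^k).$$

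Let $u_k$ be the mean of the $\hat x_i^k$, and let $s_k:=\mathrm{var}(\hat{\boldsymbol x}^k)^{1/2}$ and $g_k:=\|\nabla J(u_k)\|$.

**Theorem 2.** Let Assumptions 1–2 hold, and define
$$\theta:=\frac{1-\sigma}2,\qquad\Lambda:=\ell(1+\nu)^2,\qquad\varepsilon:=\frac{52\,\alpha\Lambda}{\theta^2},\qquad\Gamma:=1-\varepsilon-(\nu^2+\varepsilon)B^2,$$
$$V_k:=J(u_k)-J^*+\nu g_ks_k+\frac{24\Lambda}{\theta}s_k^2 .$$
Let $\alpha>0$ be such that $\Gamma>0$. Then, under any attack and for all $K\ge1$,
$$\frac1K\sum_{k=0}^{K-1}\Big(\Gamma g_k^2+\frac{24\Lambda}{\alpha}s_k^2\Big)\le\frac{2V_0}{\alpha K}+(\nu^2+\varepsilon)G^2. \tag{7}$$
If, in addition, $\|\nabla J\|^2\ge2m(J-J^*)$ on $\mathbb R^d$ for some $m\in(0,\ell]$, then for all $k$,
$$V_k\le\Big(1-\frac{\alpha m\Gamma}2\Big)^kV_0+\frac{(\nu^2+\varepsilon)G^2}{m\Gamma}. \qquad\square\tag{8}$$

The proof is in Appendix C.

**Remark 3.** An admissible step exists exactly when $\mu>2b(1+B^2)$, and it depends on $N$ only through $\sigma$ and $\nu$. For $B=0$, this is Assumption 1. With a common initial point and $\alpha$ proportional to $K^{-1/2}$, (7) gives
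$$\frac1K\sum_{k=0}^{K-1}g_k^2\le\frac{2b\,G^2}{\mu-2b(1+B^2)}+O(K^{-1/2}).$$
The first term does not involve $\lambda_{\max}(L_k)$, although only one gossip step is used per gradient. The floors in [2], which also cover stochastic gradients, grow with $\lambda_{\max}/\mu$ even with many gossip steps per gradient. If $G=0$, (8) gives exact linear convergence of the cost despite the attack. $\square$

## V. Server-based aggregation

A server receives $x_1,\dots,x_n\in\mathbb R^d$, of which at most $f$ are corrupted, with $1\le f<n/2$. For $\mathcal H\subseteq\{1,\dots,n\}$, let $\bar x_{\mathcal H}$ and $\mathrm{var}_{\mathcal H}$ be the mean and variance of $(x_j)_{j\in\mathcal H}$. A rule has *robustness coefficient* $\kappa$ [9] if its output $y$ always satisfies
$$\|y-\bar x_{\mathcal H}\|^2\le\kappa\,\mathrm{var}_{\mathcal H}\qquad\text{for all }\mathcal H\text{ with }|\mathcal H|=n-f.$$
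Every rule has $\kappa\ge f/(n-2f)$; see [9] or Appendix A.

We apply (2) around a moving center, as centered clipping [14] does with the clipping operator. Let $y^0$ be the coordinate-wise median, and let
$$y^{t+1}=y^t+\tfrac1{n-f}\,\mathsf S_f\big((1,\,x_j-y^t)_{j=1}^n\big). \tag{9}$$

**Theorem 3.** The output $y^t$ has robustness coefficient
$$\kappa_t=\frac f{n-2f}+\frac{2(n-f)}{n-2f}\Big(\frac f{n-f}\Big)^t .$$
The sequence $(y^t)$ is bounded, and any of its cluster points satisfies the robustness inequality with the optimal coefficient $f/(n-2f)$. $\square$

The proof is in Appendix D.

**Remark 4.** Under Assumption 2 with $N=n-f$, let the server run gradient descent with step $1/\ell$ on gradients aggregated by (9). By the descent lemma, each step lowers $J$ by at least
$$\tfrac1{2\ell}\big((1-\kappa_tB^2)\|\nabla J\|^2-\kappa_tG^2\big).$$
The asymptotic average of $\|\nabla J\|^2$ is therefore at most $\kappa_tG^2/(1-\kappa_tB^2)$ when $\kappa_tB^2<1$. This holds for some finite $t$ exactly when $f/n<1/(2+B^2)$. The latter condition is shown in [13] to be necessary for every algorithm, so that breakdown point is attained exactly. $\square$

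## VI. Analytical example: Two communities

Let the honest agents form two cliques of equal size, with unit weights. Each agent has $a$ neighbors in the other clique and $b$ Byzantine neighbors. The cliques have size at least $2a$ and start at the scalar values $0$ and $1$.

On vectors that are constant on each clique, the Laplacian has eigenvalues $0$ and $2a$. On their orthogonal complement, its eigenvalues are at least the clique size. Hence $\mu=2a$. Suppose that $b<a<2b$, that is, $2b<\mu<4b$.

The implementable rule of [2] clips all differences at the largest radius reached by messages of total weight at least $2b$. If the Byzantine agents echo each recipient's own state, this radius is $0$, and no honest agent ever moves. The failure of that rule in this range is therefore not an artifact of its analysis.

With Algorithm 1, Lemma 1 gives $\mathsf S_b\ge a-\sqrt{ab}>0$ for an agent at $0$, whatever the attack. If its Byzantine neighbors all send $-R$, then (2) becomes $a(\tau+R^2)=b\tau(1+\tau)$. As $R\to\infty$, we get $\tau\sim R\sqrt{a/b}$ and $\mathsf S_b\to a-\sqrt{ab}$. With the mirrored attack on the other clique, the distance between the communities is multiplied, in this limit, by $1-2\eta(a-\sqrt{ab})=\sigma$. Thus the factor in (5) cannot be improved for Algorithm 1.

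## VII. Conclusion

The breakdown point of resilient averaging is $\mu=2b$, and a memoryless rule attains it on time-varying undirected networks. The same rule gives the exact robustness coefficient of server-based aggregation.

Two constants remain undetermined on general networks. The optimal squared-bias factor lies between $b/(\mu-b)$ and $2b/(\mu-2b)$, and we have not shown that the learning condition $\mu>2b(1+B^2)$ is necessary for $B>0$. Directed graphs and stochastic gradients are not covered here.

## Appendix

### A. Proof of Proposition 1

Definition 1 implies that if all honest inputs equal $v$, the honest states converge to $v$. Both parts use fixed complete graphs whose honest subgraph has $\lambda_2=\lambda_{\max}=\mu$.

(i) Take three groups of $f$ agents, with all weights equal to $\mu/(2f)$. Whichever group is Byzantine, each honest agent gives it weight $\mu/2\le b$.

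Let groups 1 and 2 be honest, with inputs $0$ and $v\ne0$. Group 3 runs two copies of the protocol. The first has input $0$, communicates with group 1, and treats group 2 as silent. The second has input $v$, communicates with group 2, and treats group 1 as silent.

Group 1 sees the same messages as in an execution where groups 1 and 3 are honest with input $0$, while a Byzantine group 2 reproduces its messages to group 1 and is silent towards group 3. Hence group 1 converges to $0$. By symmetry, group 2 converges to $v$, so consensus fails.

(ii) Choose integers $n,f$ with $(n-f)/f=\mu/b$, and set all weights to $b/f$. Let all $n$ agents follow the protocol, with $f$ inputs equal to $v\neq0$ and the rest equal to $0$. The agents with input $v$ could be Byzantine, so the others converge to $0$.

The same execution is also valid if $f$ of the agents with input $0$ are Byzantine. The honest mean is then $fv/(n-f)$, and the honest variance is $f(n-2f)\|v\|^2/(n-f)^2$. Therefore $C\ge f/(n-2f)=b/(\mu-b)$. The same inputs give the lower bound for a server, for any $f<n/2$. $\blacksquare$

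### B. Proof of Theorem 1

Fix $k$. Write $\boldsymbol x=\boldsymbol x^k$, $\boldsymbol x^+=\boldsymbol x^{k+1}$, $\boldsymbol L=L_k\otimes I_d$ and
$$Q:=\boldsymbol x^\top\boldsymbol L\boldsymbol x=\tfrac12\textstyle\sum_{i,j\in\mathcal I}w^k_{ij}\|x_i-x_j\|^2 .$$
Apply Lemma 1 at each honest agent, with $\mathcal H$ its set of honest neighbors, and sum over the agents. This gives
$$\boldsymbol x^+=\boldsymbol x_\parallel+(I-\eta\boldsymbol L)\boldsymbol x_\perp+\eta\boldsymbol e,\qquad\|\boldsymbol e\|^2\le2bQ. \tag{10}$$
Let $P:=\eta\sqrt{\mu Q}$. Since $\mu\|\boldsymbol x_\perp\|^2\le Q\le\|\boldsymbol x_\perp\|^2/\eta$ and $\eta\mu\le1$, we have
$$\eta\mu\|\boldsymbol x_\perp\|\le P\le\|\boldsymbol x_\perp\|,\qquad\eta\|\boldsymbol e\|\le\sqrt\delta\,P. \tag{11}$$

Every nonzero eigenvalue $\lambda$ of $L_k$ satisfies $(\lambda-\mu)(1-\eta\lambda)\ge0$, that is, $\eta\lambda^2\le\lambda-\mu+\eta\mu\lambda$. Hence $\eta\|\boldsymbol L\boldsymbol x_\perp\|^2\le Q-\mu\|\boldsymbol x_\perp\|^2+\eta\mu Q$, and
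$$\begin{aligned}\|(I-\eta\boldsymbol L)\boldsymbol x_\perp\|^2&=\|\boldsymbol x_\perp\|^2-2\eta Q+\eta^2\|\boldsymbol L\boldsymbol x_\perp\|^2\\&\le\|\boldsymbol x_\perp\|^2-\eta\big(Q+\mu\|\boldsymbol x_\perp\|^2\big)+P^2\\&\le(\|\boldsymbol x_\perp\|-P)^2 .\end{aligned}\tag{12}$$
The last step uses $Q+\mu\|\boldsymbol x_\perp\|^2\ge2\sqrt{\mu Q}\,\|\boldsymbol x_\perp\|$.

By (10)–(12),
$$\|\boldsymbol x^+-\boldsymbol x_\parallel\|\le\|\boldsymbol x_\perp\|-(1-\sqrt\delta)P\le\sigma\|\boldsymbol x_\perp\|,$$
which is (5).

Next, we project (10) on the two subspaces. We obtain $\|\boldsymbol x^+_\parallel-\boldsymbol x_\parallel\|=\eta\|\boldsymbol e_\parallel\|$ and $\|\boldsymbol x^+_\perp\|\le\|\boldsymbol x_\perp\|-P+\eta\|\boldsymbol e_\perp\|$. By Cauchy–Schwarz, orthogonality and (11),
$$\eta\big(\|\boldsymbol e_\parallel\|+\nu\|\boldsymbol e_\perp\|\big)\le\sqrt{1+\nu^2}\;\eta\|\boldsymbol e\|\le\sqrt{\tfrac{\delta}{1-\delta}}\;P=\nu P .$$
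Combining these three relations proves (6).

Finally, $\boldsymbol x^+_\perp$ is an orthogonal projection of $\boldsymbol x^+-\boldsymbol x_\parallel$, so (5) gives $\|\boldsymbol x^k_\perp\|\le\sigma^k\|\boldsymbol x^0_\perp\|$. Summing (6) gives
$$\textstyle\sum_{t\ge k}\|\boldsymbol x^{t+1}_\parallel-\boldsymbol x^t_\parallel\|\le\nu\|\boldsymbol x^k_\perp\|.$$
Thus $\boldsymbol x^k_\parallel$ converges to some $\mathbf 1_N\otimes x^\infty$, and its distance from the limit is at most $\nu\|\boldsymbol x^k_\perp\|$. The case $k=0$ is the bias bound. The rate follows from orthogonality and $1+\nu^2=1/(1-\delta)$. $\blacksquare$

### C. Proof of Theorem 2

Since $\Gamma>0$, we have $\varepsilon<1$, and so $\alpha\ell<\theta^2/52\le\theta\le1/2$. We drop the index $k$ and mark quantities at time $k+1$ by a plus sign. Let
$$h:=(G^2+B^2g^2)^{1/2},\qquad\pi:=\mathrm{var}(\boldsymbol x^{k+1})^{1/2},\qquad v:=u^+-u.$$

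*Consensus and disagreement components.* Replacing each $\nabla J_i(\hat x_i^k)$ by $\nabla J_i(u)$ causes a root mean square error of at most $\ell s$. By Assumption 2,
$$\|\bar x^{k+1}-u+\alpha\nabla J(u)\|\le\alpha\ell s,\qquad\pi\le(1+\alpha\ell)s+\alpha h. \tag{13}$$
Applying (5)–(6) to the next mixing step gives
$$s^+\le\sigma\pi,\qquad\|u^+-\bar x^{k+1}\|\le\nu(\pi-s^+). \tag{14}$$
Since $\sigma(1+\alpha\ell)\le\sigma+\theta=1-\theta$, we get $s^+\le(1-\theta)s+\alpha h$. By convexity of the square,
$$(s^+)^2\le(1-\theta)s^2+\alpha^2h^2/\theta. \tag{15}$$
Relations (13)–(14) also give
$$\|v+\alpha\nabla J(u)\|\le\nu(s-s^+)+\alpha\nu h+\alpha\ell(1+\nu)s. \tag{16}$$

*Descent.* We use the descent lemma with (16), together with $g^+\le g+\ell\|v\|$. The terms in $\nu gs^+$ cancel, leaving
$$J(u^+)+\nu g^+s^+\le J(u)+\nu gs-\alpha g^2+\alpha\nu gh+R, \tag{17}$$
where
$$R:=\alpha\ell(1+\nu)gs+\nu\ell\|v\|s^++\tfrac\ell2\|v\|^2 .$$

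Let $Z:=2s+\alpha(g+h)$. By (13)–(14), we have $s^+\le\pi\le Z$ and $\|v\|\le\alpha g+\alpha\ell s+\nu\pi\le(1+\nu)Z$. Also, $\alpha gs\le Z^2/2$. Therefore
$$R\le\tfrac32\Lambda Z^2\le12\Lambda s^2+6\Lambda\alpha^2(g^2+h^2).$$

Add (15), multiplied by $24\Lambda/\theta$, to (17). Using $\nu gh\le(g^2+\nu^2h^2)/2$ and $6+24/\theta^2\le26/\theta^2$, we obtain
$$\begin{aligned}V^+&\le V-\tfrac\alpha2(g^2-\nu^2h^2)+\tfrac{\alpha\varepsilon}2(g^2+h^2)-12\Lambda s^2\\&=V-\tfrac{\alpha\Gamma}2g^2-12\Lambda s^2+\tfrac\alpha2(\nu^2+\varepsilon)G^2 .\end{aligned}\tag{18}$$
Since $V_K\ge0$, summing (18) proves (7).

*Linear rate.* Under the additional condition, $J(u)-J^*\le g^2/(2m)$. Moreover, $\nu gs\le g^2/(2\ell)+\ell\nu^2s^2/2$ and $m\le\ell$. Hence $V\le g^2/m+48\Lambda s^2/\theta$. Since $\alpha m\Gamma\le\alpha\ell\le\theta/2$, it follows that
$$\tfrac{\alpha m\Gamma}2V\le\tfrac{\alpha\Gamma}2g^2+12\Lambda s^2 .$$
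Then (18) gives $V^+\le(1-\tfrac{\alpha m\Gamma}2)V+\tfrac\alpha2(\nu^2+\varepsilon)G^2$, and (8) follows by iteration. $\blacksquare$

### D. Proof of Theorem 3

Fix $\mathcal H$ with $|\mathcal H|=n-f$. Let $E_t:=\|y^t-\bar x_{\mathcal H}\|^2$ and $\beta:=f/(n-f)<1$.

In each coordinate, at least $n/2-f$ points of $\mathcal H$ lie weakly on each side of the median. In particular, at least that many are as far from the mean of $\mathcal H$ as the median is. Summing over the coordinates gives $(n/2-f)E_0\le(n-f)\mathrm{var}_{\mathcal H}$, so $E_0\le\kappa_0\mathrm{var}_{\mathcal H}$.

By (9) and Lemma 1,
$$\begin{aligned}E_{t+1}&=\frac1{(n-f)^2}\Big\|\mathsf S_f\big((1,x_j-y^t)_j\big)-\sum_{j\in\mathcal H}(x_j-y^t)\Big\|^2\\&\le\frac f{(n-f)^2}\sum_{j\in\mathcal H}\|x_j-y^t\|^2=\beta\,(\mathrm{var}_{\mathcal H}+E_t).\end{aligned}$$
Since $\kappa_{t+1}=\beta(1+\kappa_t)$, induction gives $E_t\le\kappa_t\mathrm{var}_{\mathcal H}$. The sequence $(y^t)$ is thus bounded, and it does not depend on $\mathcal H$. Passing to the limit along a convergent subsequence proves the last claim for all $\mathcal H$ at once. $\blacksquare$
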